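\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\dim_{\mathrm A}}
\newcommand{\bd}{\dim_{\mathrm B}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\title{A sharp separation threshold for $L^q$-dimensions\\ and the Assouad dimension of driven carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Assouad dimension of a self-affine carpet with no grid structure depends on the Frostman exponent of an overlapping measure on the line. Shmerkin's theorem computes this exponent, and the $L^q$-dimensions, for dynamically driven self-similar measures with exponential separation. We determine exactly how much separation is needed. If the level $n$ atoms are $\lambda^{n\psi(n)}$ apart, with $\psi$ non-decreasing, then the formula always holds if and only if $\sum_k 1/\psi(T_k)$ diverges, where $T_k$ is a tower of $k$ twos. Thus $\psi=\log^*$ suffices and $\psi=(\log^*)^{1+\eps}$ does not. The same threshold governs the Hausdorff dimension of these measures and the Assouad dimension of driven Przytycki--Urba\'nski sets. In particular, the exact overlaps theorem does not extend to driven measures. Sufficiency is proved by a short resampling argument which uses no inverse theorem.
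\end{abstract}

\section{Introduction}

Fraser and Jordan \cite{FJ} related the Assouad dimension of a carpet with no grid structure to the Frostman exponent of a projected Bernoulli measure. Later work expresses the Assouad dimension of more general planar self-affine sets through projections and largest slices \cite{BKR,AR}. Making such formulae explicit requires control of the worst concentration of an overlapping measure, that is, of its $L^q$-dimensions for large $q$.

The main tool for this is Shmerkin's theorem \cite[Theorem 1.11]{Sh}, which extends Hochman's work on Hausdorff dimension \cite{Ho}. It applies to \emph{dynamically driven} self-similar measures, a generality which is needed for its application to Furstenberg's intersection conjecture. Related frameworks appear in \cite{SSS,SU}. Both Hochman's and Shmerkin's theorems assume exponential separation. For the Hausdorff dimension of an ordinary self-similar measure this assumption has now been removed, in the proofs of the exact overlaps conjecture by OpenAI \cite{OA} and by Kittle and Kogler \cite{KK}. This raises the question of whether it can be removed from Shmerkin's theorem too, and if not, how far it can be weakened. We answer this question for driven measures. The assumption can be weakened but not removed, and the threshold is given by the iterated logarithm.

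\subsection{The Assouad dimension and $L^q$-dimensions}

Write $N_r(E)$ for the least number of sets of diameter $r$ needed to cover $E$. The Assouad dimension $\ad F$ is the infimum of those $d$ for which there is a constant $C$ with $N_r(F\cap B(x,R))\leq C(R/r)^d$ whenever $x\in F$ and $0<r<R$. For a compactly supported probability measure $\mu$ on the line and $q>1$, let
\[
D(\mu,q)=\liminf_{n\to\infty}\frac{\log\sum_I\mu(I)^q}{(q-1)\log 2^{-n}},
\]
the sum being over dyadic intervals of length $2^{-n}$. One has $D(\mu,q)\leq\hd\mu$, see \cite{FLR}. The \emph{Frostman exponent} of $\mu$ is the supremum of those $s$ for which $\mu(I)/|I|^s$ is bounded over all intervals $I$.

\subsection{Driven measures and carpets}

A \emph{model} consists of a ratio $\lambda\in(0,1)$, an ergodic probability preserving system $(\Omega,\PP,\sigma)$, and a measurable family of probability measures $\Delta(\omega)$, each supported on a bounded number of points in a fixed bounded interval. The driven measure $\mu_\omega$ is the law of
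\[
\sum_{j\geq0}\lambda^j\xi_j,\qquad \text{where the $\xi_j$ are independent with laws $\Delta(\sigma^j\omega)$.}
\]
When $\Omega$ is a point, this is a homogeneous self-similar measure. Put
\[
\chi=-\log\lambda,\qquad h_1=\int H(\Delta(\omega))\,d\PP,\qquad h_q=\frac1{1-q}\int\log\sum_x\Delta(\omega)\{x\}^q\,d\PP ,
\]
where $H$ is Shannon entropy. Let $\psi:\N\to[1,\infty)$ be non-decreasing. We call $\omega$ \emph{$\psi$-separated at length $n$} if
\[
\Big|\sum_{j<n}\lambda^j(u_j-u_j')\Big|\geq\lambda^{n\psi(n)}
\]
whenever $u\neq u'$ and $u_j,u'_j$ are atoms of $\Delta(\sigma^j\omega)$ for each $j<n$. The model is \emph{$\psi$-separated} if the probability of this event tends to $1$ as $n\to\infty$. Bounded $\psi$ corresponds to exponential separation.

To define the associated carpets, let $0<\alpha\leq1/2<\beta<1$, let $\sigma$ be a uniquely ergodic continuous map of a compact metric space $\Omega$, and let $\phi:\Omega\to(0,\infty)$ be continuous. The \emph{driven Przytycki--Urba\'nski sets} are
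\[
F_\omega=\Big\{\Big(\sum_{j\geq0}a_j\phi(\sigma^j\omega)\beta^j,\ (1-\alpha)\sum_{j\geq0}a_j\alpha^j\Big):a_j\in\{0,1\}\Big\}.
\]
For constant $\phi$ these are, up to a horizontal dilation, the self-affine sets of \cite{PU,FJ}. The uniform Bernoulli measure on $F_\omega$ projects to the driven measure with $\lambda=\beta$ and $\Delta(\omega)=\frac12(\delta_0+\delta_{\phi(\omega)})$. We call the sets $\psi$-separated if this model is.

\section{Results}

Let $T_0=1$ and $T_{k+1}=2^{T_k}$. Our main result is the following.

\begin{thm}\label{main}
For a non-decreasing function $\psi:\N\to[1,\infty)$ the following are equivalent.
\begin{enumerate}
\item $\displaystyle\sum_{k}\frac1{\psi(T_k)}=\infty$.
\item For every $\psi$-separated model and every $q>1$, almost surely
\[D(\mu_\omega,q)=\min\{1,h_q/\chi\}.\]
\item For every $\psi$-separated model, almost surely $\hd\mu_\omega=\min\{1,h_1/\chi\}$.
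\item For all $\psi$-separated driven Przytycki--Urba\'nski sets and all $\omega$,
\[\ad F_\omega=1+\frac{\log2\beta}{-\log\alpha}.\]
\end{enumerate}
\end{thm}

The iterated logarithm $\log^*n$ is the least $k\geq1$ with $T_k\geq n$. So the three dimension formulae hold for $\psi=\log^*$, and each of them can fail for $\psi=(\log^*)^{1+\eps}$.

The failure can be almost total, even with two equally weighted digits. Let $\Z_2$ be the $2$-adic integers, with Haar measure and the uniquely ergodic map $\sigma\omega=\omega+1$. An \emph{odometer model} is a model over this system with $\Delta(\omega)=\frac12(\delta_0+\delta_{\phi(\omega)})$ for a continuous function $\phi>0$. Here $h_q=\log2$ for all $q\geq1$.

\begin{thm}\label{examples}
Let $\lambda\in(0,1)$, $\eps>0$, and let $\psi$ be non-decreasing and unbounded. There is an odometer model with ratio $\lambda$ such that, for every $\omega$,
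\begin{enumerate}
\item the support of $\mu_\omega$ has upper box dimension at most $\eps$;
\item $\omega$ is $\psi$-separated at infinitely many lengths, and at all sufficiently large lengths if $\sum_k1/\psi(T_k)<\infty$.
\end{enumerate}
In particular, there are no exact overlaps for any $\omega$.
\end{thm}

Shmerkin asks for exponential separation only at infinitely many lengths, so his theorem is not formally contained in Theorem \ref{main}. The models in Theorem \ref{examples} satisfy all of his other hypotheses: the base is compact and uniquely ergodic, $\Delta$ is continuous with two atoms, and the $\mu_\omega$ are non-atomic and vary continuously. We therefore also settle this version of the question.

\begin{cor}
If separation is required only at infinitely many lengths, then the rate $\lambda^{Rn}$ in \cite[Theorem 1.11]{Sh} cannot be replaced by $\lambda^{n\psi(n)}$ for any $\psi\to\infty$.
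\end{cor}

The implication $1\Rightarrow2$ in Theorem \ref{main} is the main part of the paper. It uses neither the Balog--Szemer\'edi--Gowers theorem nor an inverse theorem for convolutions. The idea of adding up variance from many blocks of digits at one scale is taken from the variance summation method of Kittle and Kogler \cite{KK0,KK}, and the use of the Berry--Esseen theorem in this setting goes back to \cite{Ho}. The difficulty for $q>1$ is that the measure which carries the $L^q$ norm has dependent digits. We handle this by resampling blocks from fine scales to coarse scales, and comparing the resulting Markov chain with its time reversal. Measuring entropy production by such a comparison is a standard idea in statistical physics, see \cite{Cr}.

\subsection{Applications to Bernoulli convolutions and Przytycki--Urba\'nski sets}

Let $\nu_\beta$ be the law of $\sum a_j\beta^j$ for independent fair $a_j\in\{0,1\}$, and let $s(\beta)$ be its Frostman exponent. By \cite{FJ}, the classical Przytycki--Urba\'nski set has Assouad dimension $1+\log(2\beta^{s(\beta)})/(-\log\alpha)$. Its excess over the box dimension can survive a perturbation which removes every exact overlap, but only if the perturbation is on the convergent side of the threshold.

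\begin{cor}\label{carpets}
Let $0<\alpha\leq1/2<\beta<1$.
\begin{enumerate}
\item If $\sum_k1/\psi(T_k)=\infty$, then $\psi$-separated driven Przytycki--Urba\'nski sets satisfy, for every $\omega$,
\[\hd F_\omega=\bd F_\omega=\ad F_\omega=1+\frac{\log2\beta}{-\log\alpha}.\]
\item If $\sum_k1/\psi(T_k)<\infty$ and $\eps>0$ is small, then there are $\psi$-separated driven Przytycki--Urba\'nski sets with $1\leq\phi\leq1+\eps$ such that, for every $\omega$,
\[\bd F_\omega=1+\frac{\log2\beta}{-\log\alpha},\qquad \ad F_\omega\geq1+\frac{\log 2\beta^{s(\beta)+2\eps}}{-\log\alpha}.\]
\end{enumerate}
\end{cor}

One has $s(\beta)<1$ when $1/\beta$ is Pisot, and for the Salem numbers considered by Feng \cite{Fe}; see \cite{FJ}. For $\beta=(\sqrt5-1)/2$ this is elementary, since the words $100$ and $011$ have the same value and $2^{1/3}>2\beta$.

\section{Proofs}

Section \ref{lower} proves the implications $1\Rightarrow2$ and $1\Rightarrow3$ of Theorem \ref{main}. Section \ref{construction} proves Theorem \ref{examples}, which gives their converses. Section \ref{geometry} proves Corollary \ref{carpets}, which gives $1\Leftrightarrow4$ by the example just mentioned.

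Logarithms are natural. Constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on fixed data such as the model and $q$, but not on $\omega$ or on any scale. The letters $C$ and $C_0$ denote absolute constants, and $C$ may change from line to line.

\subsection{Lower bound}\label{lower}

Fix $q>1$ and a $\psi$-separated model, where $\sum_k1/\psi(T_k)=\infty$. We often use Gibbs' inequality and its conditional version: for a finitely valued random variable $\zeta$ and positive weights $a(z)$,
\begin{equation}\label{gibbs}
H(\zeta)\leq-\E\log a(\zeta)+\log\sum_za(z).
\end{equation}
For example, if $J$ is a random dyadic interval of length $\rho$ and $E$ is a fixed set of diameter at most $\rho$, then
\begin{equation}\label{near}
H(J)\leq C+2\,\E\log\big(1+\dist(J,E)/\rho\big).
\end{equation}

\subsubsection{Passing to entropy}

For an integer $t\geq0$, let $r_t$ be the power of $2$ in $(\lambda^t/2,\lambda^t]$, and let $[y]_t$ be the half-open dyadic interval of length $r_t$ containing $y$. A \emph{block} is an interval of integers $B=[j,e)$. For fixed $\omega$, a \emph{word} on $B$ is a sequence $u=(u_i)_{i\in B}$ in which $u_i$ is an atom of $\Delta(\sigma^i\omega)$. Let $p$ be the product of the measures $\Delta(\sigma^i\omega)$ on such words, and put
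\[
Y_B(u)=\sum_{i\in B}\lambda^iu_i,\qquad I_B(u)=[Y_B(u)]_e,\qquad Z_B=\sum_Ip\{I_B=I\}^q\leq1 .
\]
For a random word $\xi$ on $B$, with any law, define
\[
\Phi_B(\xi)=H(\xi)+(q-1)H(\xi\mid I_B)+q\,\E\log p(\xi).
\]
The restriction of a word $\xi$ to a sub-block $B'$ is written $\xi_{B'}$.

\begin{lma}\label{phi}
\begin{enumerate}
\item $\Phi_B(\xi)\leq\log Z_B$, with equality if $\xi$ has the law
\begin{equation}\label{tilt}
Q(u)=p(u)\,p\{I_B=I_B(u)\}^{q-1}/Z_B .
\end{equation}
\item $\Phi_B(\xi)\leq\log\sum_up(u)^q+(q-1)H(\xi\mid I_B)$.
\item If $B$ is partitioned into blocks $B_1,\dots,B_l$, then $\Phi_B(\xi)\leq\sum_i\Phi_{B_i}(\xi_{B_i})+O(l)$.
\end{enumerate}
\end{lma}

\begin{proof}
Applying \eqref{gibbs} conditionally on $I_B$, and then to $I_B$, gives
\[
\Phi_B(\xi)=H(I_B)+q\big(H(\xi\mid I_B)+\E\log p(\xi)\big)\leq H(I_B)+\E\log p\{I_B=I_B(\xi)\}^q\leq\log Z_B.
\]
Both steps are equalities for \eqref{tilt}. Part 2 is \eqref{gibbs} with weights $p(u)^q$. For part 3, the interval $I_B$ and the digits preceding $B_i$ determine $I_{B_i}$ up to $O(1)$ possibilities, since the digits are bounded. The chain rule then gives $H(\xi\mid I_B)\leq\sum_iH(\xi_{B_i}\mid I_{B_i})+O(l)$. The first term of $\Phi$ is subadditive and the last is additive.
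\end{proof}

Write $Z_n(\omega)=Z_{[0,n)}$. Comparing two grids of comparable mesh gives $\log Z_{[j,j+n)}=\log Z_n(\sigma^j\omega)+O(1)$. By Lemma \ref{phi}, $\log Z_n$ is subadditive up to a constant. Kingman's and Birkhoff's theorems give a constant $\tau$ such that
\begin{equation}\label{limits}
\frac1n\log Z_n\to-\tau,\qquad\frac1n\log\sum_{u\text{ on }[0,n)}p(u)^q\to-(q-1)h_q
\end{equation}
almost surely and in mean. The digits from $n$ onwards contribute $O(\lambda^n)$, so $D(\mu_\omega,q)=\tau/((q-1)\chi)$ almost surely. Also $\tau\leq(q-1)\min\{h_q,\chi\}$, because $Z_n\geq\sum_up(u)^q$ and, by H\"older's inequality, $Z_n\gtrsim\lambda^{(q-1)n}$. We will prove that
\begin{equation}\label{goal}
\tau<(q-1)h_q\quad\Longrightarrow\quad\tau\geq(q-1)\big(\chi-C_0\log(2+\chi)\big).
\end{equation}

The proof of \eqref{goal} uses ergodicity only through \eqref{limits}. It therefore applies after grouping the digits into runs of length $L$. Since there are almost surely no exact overlaps, this multiplies $\tau$, $h_q$ and $\chi$ by $L$. It replaces $\psi(n)$ by $\psi(Ln)$, for which the series still diverges, as $LT_k\leq T_{k+1}$ for large $k$. Letting $L\to\infty$ in \eqref{goal} gives $\tau=(q-1)\min\{h_q,\chi\}$, which is statement 2 of Theorem \ref{main}.

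Statement 3 follows. The lower bound is obtained by letting $q\downarrow1$, since $h_q\to h_1$. For the upper bound, a ball of radius $O(\lambda^n)$ about $\sum\lambda^j\xi_j$ has mass at least $p(\xi_0,\dots,\xi_{n-1})$, and for independent digits this is almost surely $e^{-nh_1+o(n)}$. So it remains to prove \eqref{goal}.

\subsubsection{Turning variance into entropy}

\begin{lma}\label{local}
Let $S$ be a finite sum of independent random variables, each taking values in an interval of length at most $\rho$. Let $m$ be its mean, $v$ its standard deviation and $R=\max\{v,\rho\}$. For every interval $J$ of length $\rho$,
\[
\operatorname{Prob}(S\in J)\leq C\,\frac\rho R\Big(1+\frac{\dist(J,m)}R\Big)^{-2}.
\]
\end{lma}

\begin{proof}
For $v\leq2\rho$ use Chebyshev's inequality. Otherwise each summand has variance at most $v^2/16$, so $S=S_1+S_2$ with $S_1,S_2$ independent and each of variance at least $v^2/4$. By the Berry--Esseen theorem, each $S_i$ lies in any given interval of length $\rho$ with probability at most $C\rho/v$. If $S\in J$, then one of the $S_i$ is at least $\dist(J,m)/2$ from its mean. Apply Chebyshev's inequality to that one and the preceding bound to the other.
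\end{proof}

Fix $\omega$ and $N$. Let $\xi$ be a random word on $[0,N)$ whose law $Q$ gives every word positive mass. We do not assume that its digits are independent. Write $X=Y_{[0,N)}$, and let $Q_B$ be the law of $\xi_B$.

A \emph{schedule} is a family of blocks in $[0,N)$, any two of which are nested or disjoint, together with a finite non-empty interval of integers $A_B$ for each block $B$ of the family, such that
\begin{equation}\label{order}
B'\subsetneq B\quad\Longrightarrow\quad\max A_{B'}<\min A_B .
\end{equation}
We call $B$ \emph{active} at the scales $t\in A_B$. The blocks active at a given scale are disjoint.

A schedule defines a Markov chain $w^N,w^{N-1},\dots,w^0$. The word $w^N$ has law $Q$. To obtain $w^{t-1}$ from $w^t$, resample each block $B$ active at $t$, independently, from $Q_B$ conditioned on the current value of $[Y_B]_t$, and keep the other digits. Let $K_t$ be this transition kernel. Let $m_t$ and $v_t$ be the mean and standard deviation of $X$ under the law $K_t(w^t,\cdot)$, and note that this law equals $K_t(w^{t-1},\cdot)$. Call $t\in\{1,\dots,N\}$ \emph{saturated} if
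\[
v_{t'}\geq r_{t-1}\quad\text{for some }t'\in[t,N],
\]
and let $G$ be the random number of saturated scales.

\begin{prop}\label{resample}
For every $Q$ and every schedule,
\[
\sum_{j<N}H(\xi_j)\ \geq\ H(\xi\mid[X]_N)+\chi\,\E G-C_0N\log(2+\chi).
\]
\end{prop}

\begin{proof}
We first show that for each block $B$ of the schedule,
\begin{equation}\label{marginal}
w^t_B\text{ has law }Q_B\quad\text{whenever }\min A_B-1\leq t\leq N .
\end{equation}
Use downward induction on $t$. If $t\geq\min A_B$, then no proper sub-block of $B$ is active at $t$, by \eqref{order}. So the step from $t$ to $t-1$ either leaves $B$ alone or resamples one block $B^*\supseteq B$. In the second case $w^t_{B^*}$ has law $Q_{B^*}$ by induction, and resampling preserves this law. This proves \eqref{marginal}. The same argument shows that each single digit keeps its law throughout, so
\begin{equation}\label{letters}
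H(w^0)\leq\sum_{j<N}H(\xi_j).
\end{equation}

Let $\mathbf P$ be the law of the path $(w^t)$. Let $\mathbf P^*$ be the law on paths obtained by starting from the law of $w^0$ and applying $K_1,K_2,\dots,K_N$ in this order. Along a path,
\[
\frac{K_t(w^t,w^{t-1})}{K_t(w^{t-1},w^t)}=\prod_{B\text{ active at }t}\frac{Q_B(w^{t-1}_B)}{Q_B(w^t_B)},
\]
and by \eqref{marginal} the logarithm of this ratio has mean zero under $\mathbf P$. Hence the relative entropy of the two path laws is
\begin{equation}\label{production}
\operatorname{KL}(\mathbf P\,\|\,\mathbf P^*)=H(w^0)-H(\xi).
\end{equation}

We bound this from below using a coarse record of the path. Put $\rho_N=r_N$, and for $t=N,\dots,1$ let
\[
R_t=\text{the least power of $2$ which is at least }\max\{v_t,\rho_t\},\qquad\rho_{t-1}=\max\{R_t,r_{t-1}\}.
\]
Let $J_t$ be the dyadic interval of length $\rho_t$ containing $X(w^t)$, let $M_t$ be the dyadic interval of length $R_t$ containing $m_t$, and put $d_t=\dist(J_t,M_t)/R_t$. The record is $\mathbf c=(R_t,J_t,M_t)_{t=1}^N$.

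Fix a possible record. Under $\mathbf P^*$, the word $w^{t-1}$ determines $m_t$ and $v_t$. Given $w^0,\dots,w^{t-1}$, the variable $X(w^t)$ is a constant plus a sum of independent variables, each confined to an interval of length $r_t\leq\rho_t$. If $m_t$ and $v_t$ are compatible with the record, Lemma \ref{local} bounds the conditional probability that $X(w^t)\in J_t$. Multiplying these bounds gives
\begin{equation}\label{reverse}
\mathbf P^*(\mathbf c)\leq\prod_{t=1}^NC\,\frac{\rho_t}{R_t}\,(1+d_t)^{-2}.
\end{equation}

Now consider the entropy of $\mathbf c$ under $\mathbf P$. The sequence $\mathbf R=(R_t)$ is a monotone sequence of powers of $2$ in $[r_N,2\sqrt N]$, and it determines $(\rho_t)$. There are at most $(2\chi+4)N$ such powers, so $H(\mathbf R)\leq N(1+\log(2\chi+5))$. By \eqref{near},
\[
H(M_t\mid J_t,\mathbf R)\leq C+2\,\E\log(1+d_t)
\]
and, for $t\geq2$,
\[
H(J_{t-1}\mid M_t,\mathbf R)\leq C+2\,\E\log\Big(1+\frac{|X(w^{t-1})-m_t|}{\rho_{t-1}}\Big)\leq C.
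\]
For the last step, note that $\rho_{t-1}\geq v_t$ and that, given $w^N,\dots,w^t$, the mean of $|X(w^{t-1})-m_t|$ is at most $v_t$. Since $J_N=[X(w^N)]_N$, the chain rule yields
\[
H(\mathbf c)\leq H([X(\xi)]_N)+2\sum_t\E\log(1+d_t)+CN\log(2+\chi).
\]
Relative entropy does not increase when we pass to the record. Using \eqref{reverse}, the terms involving $d_t$ cancel and we obtain
\begin{align*}
\operatorname{KL}(\mathbf P\,\|\,\mathbf P^*)&\geq-H(\mathbf c)-\E\log\mathbf P^*(\mathbf c)\\
&\geq\E\sum_t\log\frac{R_t}{\rho_t}-H([X(\xi)]_N)-CN\log(2+\chi).
\end{align*}
Finally, $\rho_{t-1}=R_t$ if $t$ is saturated, and $\rho_{t-1}/R_t\leq r_{t-1}/r_t\leq2/\lambda$ for every $t$. As $\rho_0\geq1$,
\[
\sum_t\log\frac{R_t}{\rho_t}=\log\frac{\rho_0}{\rho_N}-\sum_t\log\frac{\rho_{t-1}}{R_t}\geq\chi G-N\log2 .
\]
Together with \eqref{letters} and \eqref{production}, this proves the proposition.
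\end{proof}

From now on $Q$ is the law \eqref{tilt} on $[0,N)$. Substitute Proposition \ref{resample} and the bound $H(\xi)\leq\sum_jH(\xi_j)$ into the identity $\log Z_N=\Phi_{[0,N)}(\xi)$. Since $\sum_jH(\xi_j)+\E\log p(\xi)\leq0$ by \eqref{gibbs}, we get
\begin{equation}\label{ZG}
\log Z_N\leq-(q-1)\big(\chi\,\E G-C_0N\log(2+\chi)\big).
\end{equation}
To prove \eqref{goal}, we need a schedule for which almost all scales are saturated.

\subsubsection{Finding variance}

Assume that $\tau<(q-1)h_q$ and put
\[
\gamma=\tfrac12\big((q-1)h_q-\tau\big)>0,\qquad\theta=\frac{\gamma}{(q-1)(\chi+1)}.
\]
Let $P_k=T_{3k}$, $L_k=2^{P_k^2}$ and $\Lambda_k=\lceil\psi(P_{k+1})\rceil$. For large $k$,
\begin{equation}\label{sizes}
P_k^{2L_k+3}\leq P_{k+1},\qquad\theta L_k\geq16\lambda^{-4P_k}.
\end{equation}
By monotonicity of $\psi$, the series $\sum1/\Lambda_k$ diverges. The terms with $\Lambda_k>\sqrt{P_k}$ have a finite sum. So, given $\eta\in(0,1)$, we can choose a finite set $\mathcal K$ of arbitrarily large integers such that
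\begin{equation}\label{levels}
\Lambda_k\leq\sqrt{P_k}\quad(k\in\mathcal K),\qquad\sum_{k\in\mathcal K}\frac1{\Lambda_k}\geq\frac1\eta .
\end{equation}
Let $N$ be a large multiple of $P_{1+\max\mathcal K}$. Implied constants will not depend on $\eta$ or $\mathcal K$.

For $k\in\mathcal K$, the \emph{blocks of level $k$} are the blocks $B=[e-n,e)\subseteq[0,N)$ for which $n$ divides $e$ and $n$ is one of the $L_k$ lengths $P_k^{2i+1}$, $1\leq i\leq L_k$. For such a block let
\[
A_B=(e+n/P_k,\ e+\Lambda_kn].
\]
These blocks are dyadic, hence nested or disjoint. Suppose that $B'\subsetneq B$ has length $n'$ and level $k'$. Then $\Lambda_{k'}n'\leq n/P_k$. Indeed, $n'\leq n/P_k^2$ if $k'=k$, and $\Lambda_{k'}n'\leq P_k$ by \eqref{sizes} if $k'<k$. So \eqref{order} holds and we have a schedule.

Let $B=[e-n,e)$ have level $k$, and write $P=P_k$ and $\Lambda=\Lambda_k$. The \emph{test scales} of $B$ are the multiples of $P$ in $A_B$. Call a test scale $t$ \emph{branching} for a word $u$ on $B$ if
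\[
\operatorname{Var}_{Q_B}\big(Y_B\ \big|\ [Y_B]_t=[Y_B(u)]_t\big)\geq r_{t+P}^2 .
\]
Call $u$ \emph{poor} if it has fewer than $\theta n/P$ branching scales, and let $\pi_B$ be the $Q_B$-probability of the poor words.

Call $B$ \emph{regular} if $\sigma^{e-n}\omega$ is $\psi$-separated at length $n$ and
\[
\log Z_B\leq(\eta-\tau)n,\qquad\log\sum_{u\text{ on }B}p(u)^q\leq(\eta-\tau-2\gamma)n .
\]
By \eqref{limits} and $\psi$-separation, we may take $\min\mathcal K$ so large that every block is regular with $\PP$-probability at least $1-\eta$, and that $P_k^{-1/2}\leq\eta$ for all $k\in\mathcal K$.

\begin{lma}\label{poor}
If $B$ is regular, then $\Phi_B(\xi_B)\leq(-\tau-\gamma\pi_B+O(\eta))\,n$.
\end{lma}

\begin{proof}
Let $t_0=e+n/P+P$ be the first test scale. For a word $u$ and a test scale $t$, let $\ell_t(u)=\log(r_t/r_{t+P})$ if $t$ is branching. Otherwise let
\[
\ell_t(u)=C+2\log\Big(1+\frac{\dist([Y_B(u)]_{t+P},y)}{r_{t+P}}\Big),
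\]
where $y$ is the mean of $Y_B$ given $[Y_B]_t=[Y_B(u)]_t$. For a suitable $C$, the weights $\exp(-\ell_t)$ of the possible intervals $[Y_B]_{t+P}$ inside a given interval $[Y_B]_t$ sum to at most $1$. Put
\[
\ell(u)=\log(r_e/r_{t_0})+\sum_t\ell_t(u).
\]
Since $\psi(n)\leq\Lambda$, separation shows that $[Y_B(u)]_{e+\Lambda n}$ determines $u$. So the weights $\exp(-\ell(u))$ sum to at most $1$ over the words with a given value of $I_B$.

The first term of $\ell$ is $O(n/P)$. For a poor word, the branching scales contribute at most $\theta(\chi+1)n$. There are at most $\Lambda n/P\leq\eta n$ test scales. For each of them $\ell_t$ is non-negative, and its integral over the event that $t$ is not branching is $O(1)$, by the variance bound. Let $\xi'$ be $\xi_B$ conditioned to be poor (if $\pi_B=0$, the lemma follows from Lemma \ref{phi}). By \eqref{gibbs},
\[
\pi_BH(\xi'\mid I_B)\leq\pi_B\theta(\chi+1)n+O(\eta n).
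\]
Part 2 of Lemma \ref{phi} now gives $\pi_B\Phi_B(\xi')\leq\pi_B(-\tau-\gamma)n+O(\eta n)$. Revealing whether $\xi_B$ is poor lowers each of the two entropies in $\Phi_B$ by at most $\log2$. Therefore
\[
\Phi_B(\xi_B)\leq q\log2+\pi_B\Phi_B(\xi')+(1-\pi_B)\log Z_B,
\]
and the lemma follows.
\end{proof}

For a block which is not regular we still have $\Phi_B\leq0$. Fix one of the lengths $n$ in the schedule, and let $\bar\pi_n$ be the average of $\pi_B$ over the $N/n$ blocks of this length. Part 3 of Lemma \ref{phi} gives
\[
\frac1N\log Z_N\leq-\tau-\gamma\bar\pi_n+O(\eta)+O(\text{the proportion of these blocks which are not regular}).
\]
Integrating over $\omega$ and using \eqref{limits}, we conclude that for large $N$,
\begin{equation}\label{fewpoor}
\int\bar\pi_n\,d\PP=O(\eta).
\end{equation}

\subsubsection{Saturating almost all scales}

Run the Markov chain. For a block $B$ of the schedule, let $u_B$ be the restriction to $B$ of $w^{t}$ at $t=\min\{N,\max A_B\}$. By \eqref{marginal}, $u_B$ has law $Q_B$. While $B$ is active, its digits change only through its own resampling, and resampling at one scale preserves the intervals containing $Y_B$ at all coarser scales. Hence $[Y_B(w^t)]_t=[Y_B(u_B)]_t$ for all $t\in A_B$ with $t\leq N$.

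Fix $k\in\mathcal K$ and again write $P=P_k$ and $\Lambda=\Lambda_k$. For a multiple $t$ of $P$ in $(0,N]$, let $c(t)$ be the number of level $k$ blocks $B$ such that $t$ is a branching scale for $u_B$. At most $\Lambda$ blocks of each length are active at $t$, and the variances of the active blocks add. So
\[
c(t)\leq\Lambda L_k,\qquad v_t^2\geq c(t)\,r_{t+P}^2 .
\]
If $c(t)\geq\theta L_k/4$, then $v_t\geq r_{t-P}$ by \eqref{sizes}, and every scale in $(t-P,t]$ is saturated. Let $\mathcal S_k$ be the union of these intervals.

Divide $(0,N]$ into windows $W=(a,a+P_{k+1}]$. For each of the $L_k$ lengths of level $k$, consider the proportion of blocks $B\subseteq[a,a+P_{k+1})$ of that length for which $u_B$ is poor. Call $W$ \emph{bad} if the average of these proportions exceeds $1/4$, and let $b_k$ be the proportion of bad windows. By \eqref{fewpoor} and Markov's inequality,
\begin{equation}\label{fewbad}
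\int\E b_k\,d\PP=O(\eta).
\end{equation}

Suppose that $W$ is not bad. For each length $n$, the proportion of these blocks with $A_B\not\subseteq W$ is at most $\Lambda n/P_{k+1}\leq1/4$. So, on average over the lengths, at least half of the blocks have at least $\theta n/P$ branching scales in $W$. Summing over the multiples of $P$ in $W$ gives
\[
\sum_{t}c(t)\geq\frac{\theta L_k}2\cdot\frac{|W|}P .
\]
The terms with $c(t)<\theta L_k/4$ account for at most half of the right hand side, and every term is at most $\Lambda L_k$. It follows that $\mathcal S_k$ has density at least $\theta/(4\Lambda_k)$ in $W$.

The complement of $\bigcup_{k'>k}\mathcal S_{k'}$ in $(0,N]$ is a union of such windows. It contains every unsaturated scale, so its density is at least $1-G/N$. Consequently $\mathcal S_k\setminus\bigcup_{k'>k}\mathcal S_{k'}$ has density at least $(1-G/N-b_k)\theta/(4\Lambda_k)$. These sets are disjoint for different $k$, so
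\[
\sum_{k\in\mathcal K}\frac{\theta}{4\Lambda_k}\Big(1-\frac GN-b_k\Big)\leq1 .
\]
Take expectations and use \eqref{levels} and \eqref{fewbad}. This gives $\int\E G\,d\PP\geq(1-O(\eta))N$. Integrating \eqref{ZG}, and letting $N\to\infty$ and then $\eta\to0$, proves \eqref{goal}. \qed

\subsection{The examples}\label{construction}

Finite systems with super-exponentially close cylinders and no exact overlaps were constructed by Baker \cite{Ba} and by B\'ar\'any and K\"aenm\"aki \cite{BK}. By \cite{OA,KK}, such systems cannot have a drop in Hausdorff dimension. Our construction uses the driving system to place all the perturbations which separate the words on one sparse set of scales. The variance found above then accumulates on that set only.

\begin{prop}\label{perturb}
Let $\lambda\in(0,1)$, $\eps>0$, and let $\phi_0:\Z_2\to(0,\infty)$ be locally constant. Let $\mathcal K\subseteq\N$ be an infinite set with $\sum_{k\in\mathcal K}1/\psi(T_k)<\infty$. There is a continuous $g:\Z_2\to[0,\eps]$ with the following properties.
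\begin{enumerate}
\item The sets $E_\omega=\{\sum_ja_jg(\omega+j)\lambda^j:a_j\in\{0,1\}\}$ satisfy $N_r(E_\omega)\lesssim r^{-\eps}$, uniformly in $\omega$ and $r\in(0,1)$.
\item In the odometer model with $\phi=\phi_0+g$, every $\omega$ is $\psi$-separated at every length $n\in[T_k^2,T_{k+1}^2)$, for all sufficiently large $k\in\mathcal K$.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof let $P_k=T_k^2$, so that $P_{k+1}=4^{\sqrt{P_k}}$, and let $\ell_k=\lceil6P_k/\psi(T_k)\rceil$. Then $\sum_{k\in\mathcal K}\ell_k/P_k<\infty$. We may discard finitely many elements of $\mathcal K$, so we treat every $k\in\mathcal K$ as large. In particular, $\psi(T_k)\geq8$, $2^{-\ell_k}\geq10\lambda^{P_k}$, and $\phi_0(\omega)$ depends only on $\omega$ modulo $P_k$.

For $k\in\mathcal K$ and $P_k\leq t<P_{k+1}^3$, choose $U_{k,t}$ independently and uniformly from $2^{-\ell_k}\{0,\dots,2^{\ell_k}-1\}$. Define
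\[
g(\omega)=\sum_{k\in\mathcal K}\ \sum_{\substack{P_k\leq t<P_{k+1}^3\\ \omega+t\,\equiv\,0\ (\mathrm{mod}\ P_k)}}U_{k,t}\,\lambda^t .
\]
Each $t$ occurs for at most two values of $k$. So the series converges uniformly, $g$ is continuous, and $0\leq g\leq\eps$.

Property 1 holds for every choice of the $U_{k,t}$. Expand a point of $E_\omega$ and group its terms according to $k$ and the exponent $i=j+t$ of $\lambda$. The terms with $i\geq N$ sum to $O(N\lambda^N)$. For a given $k$, an exponent $i<N$ can occur only if $i\geq P_k$ and $\omega+i\equiv0$ modulo $P_k$, which leaves at most $N/P_k$ exponents. The coefficient of each of these is a multiple of $2^{-\ell_k}$ in $[0,P_{k+1}^3)$. So the sum of the terms with $i<N$ takes at most
\[
\prod_{k\in\mathcal K}\big(2^{\ell_k}P_{k+1}^3\big)^{N/P_k}=\exp\Big(N\log2\sum_{k\in\mathcal K}\frac{\ell_k+6\sqrt{P_k}}{P_k}\Big)\leq\lambda^{-\eps N/2}
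\]
values, once $\min\mathcal K$ is large. This proves property 1.

For property 2, fix $k\in\mathcal K$, a length $n\in[P_k,P_{k+1})$, an integer $\omega\in[0,P_{k+1})$ and a non-zero $b\in\{-1,0,1\}^n$. Put
\[
\Sigma=\sum_{j<n}b_j\phi(\omega+j)\lambda^j .
\]
Let $j_0$ be least with $b_{j_0}\neq0$, and let $m=\lceil3n/\ell_k\rceil$. Let $t_1<\dots<t_m$ be the first $m$ integers $t\geq P_k$ with $\omega+j_0+t\equiv0$ modulo $P_k$. Then
\begin{equation}\label{depth}
t_m\leq2P_k+3nP_k/\ell_k\leq\min\big\{2n+n\psi(n)/2,\ 5P_kP_{k+1}\big\}.
\end{equation}
The coefficient of $U_{k,t_i}$ in $\Sigma$ is $c\lambda^{t_i}$, where
\[
c=\sum_{j\equiv j_0\ (\mathrm{mod}\ P_k)}b_j\lambda^j,\qquad|c|\geq\lambda^n/2 .
\]
Condition on all the other random variables, and put $\zeta=\lambda^{n+t_m+P_k}$. By considering the first index at which they differ, we see that two choices of $(U_{k,t_1},\dots,U_{k,t_m})$ give values of $\Sigma$ which differ by at least
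\[
|c|\lambda^{t_m}\big(2^{-\ell_k}-2\lambda^{P_k}\big)\geq4\zeta .
\]
So $|\Sigma|<2\zeta$ with probability at most $2^{-m\ell_k}\leq8^{-n}$. For each $n$ there are at most $3^n4^{\sqrt n}$ pairs $(b,\omega)$. If $\min\mathcal K$ is large, the sum of all these probabilities is less than $1$. Fix a choice of the $U_{k,t}$ for which $|\Sigma|\geq2\zeta$ in every case.

Replacing $\omega$ by any element of $\Z_2$ congruent to it modulo $P_{k+1}$ changes $\Sigma$ by $O(\lambda^{P_{k+2}})$, which is less than $\zeta$ by \eqref{depth}. Hence, for every $\omega\in\Z_2$,
\[
|\Sigma|\geq\zeta\geq\lambda^{4n+n\psi(n)/2}\geq\lambda^{n\psi(n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Take $\mathcal K=\N$ if $\sum_k1/\psi(T_k)$ converges. Otherwise, since $\psi$ is unbounded, take an infinite set $\mathcal K$ over which the sum converges. Let $L$ be a large power of $2$, and let $\phi_0(\omega)=\lambda^{-i}$, where $i\in[0,L)$ is the residue of $\omega$ modulo $L$. Then $\phi_0(\omega+j)\lambda^j$ is constant on runs of $L$ consecutive values of $j$. So $\sum_{j<N}a_j\phi_0(\omega+j)\lambda^j$ takes at most $(L+1)^{N/L+2}$ values, and the support of the unperturbed measure has upper box dimension at most $\log(L+1)/(L\chi)\leq\eps/2$. Apply Proposition \ref{perturb} with $\eps/2$. The support of $\mu_\omega$ is contained in the sum of the unperturbed support and $E_\omega$, so its upper box dimension is at most $\eps$.
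\end{proof}

\subsection{The carpets}\label{geometry}

We now prove Corollary \ref{carpets}. The covering arguments are those of \cite{FJ}, with estimates which are uniform in $\omega$. Put $d=1+\log(2\beta)/(-\log\alpha)$. The set $F_\omega$ is a union of $2^k$ cylinders of level $k$. Each is a translate of the image of $F_{\sigma^k\omega}$ under $(x,y)\mapsto(\beta^kx,\alpha^ky)$, and they lie in horizontal strips of height $\alpha^k$ with disjoint interiors.

\subsubsection{The divergent case}

Here $h_q=\log2>\chi$, so $\tau=(q-1)\chi$ for every $q>1$. We first make this estimate uniform. Replacing the indicator functions of intervals in $Z_n$ by tent functions gives a continuous function $f_n$ on $\Omega$ with $f_n=\log Z_n+O(1)$. Cut $[0,N)$ into blocks of length $n$ and two end pieces, apply Lemma \ref{phi}, and average over the $n$ possible offsets. This gives
\[
\log Z_N(\omega)\leq\frac1n\sum_{j\leq N-n}f_n(\sigma^j\omega)+O(1+N/n).
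\]
By unique ergodicity the Birkhoff averages of $f_n$ converge uniformly. Letting $N\to\infty$ and then $n\to\infty$, we find that $\limsup_N\sup_\omega N^{-1}\log Z_N(\omega)\leq-(q-1)\chi$. Since $\mu_\omega(I)^q\lesssim Z_N(\omega)$ when $|I|\leq\beta^N$, and $q$ is arbitrary, for each $\eps\in(0,1)$ we have
\begin{equation}\label{frostman}
\mu_\omega(I)\lesssim|I|^{1-\eps}\quad\text{for all $\omega$ and all intervals }I .
\end{equation}

Let $S$ be a square of side $\alpha^k$ and let $n\geq k$. The square meets $O(1)$ cylinders of level $k$. By \eqref{frostman} for $\sigma^k\omega$, the number of level $n$ cylinders meeting $S$ is
\[
\lesssim2^{n-k}\Big(\frac{\max\{\alpha^k,\beta^n\}}{\beta^k}\Big)^{1-\eps}\leq2^{n-k}\,\frac{\max\{\alpha^k,\beta^n\}}{\beta^k}\,\beta^{-\eps(n-k)} .
\]
The part of each of them inside $S$ is covered by $O(\min\{\alpha^k,\beta^n\}/\alpha^n)$ squares of side $\alpha^n$. Hence
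\[
N_{\alpha^n}(F_\omega\cap S)\lesssim(2\beta^{1-\eps}/\alpha)^{n-k},
\]
and letting $\eps\to0$ gives $\ad F_\omega\leq d$. By \eqref{frostman} again, the Bernoulli measure on $F_\omega$ gives $S$ mass $O(2^{-k}(\alpha/\beta)^{k(1-\eps)})$. The mass distribution principle gives $\hd F_\omega\geq d$, which proves part 1.

\subsubsection{The convergent case}

Apply Proposition \ref{perturb} with $\lambda=\beta$, $\phi_0=1$ and $\mathcal K=\N$, where $1+\eps\leq\beta/(1-\beta)$. Each term $\phi(\omega+j)\beta^j$ is then at most the sum of all later terms. By the greedy algorithm, $F_\omega$ projects onto an interval, whose length is $\asymp1$. So $N_{\alpha^k}(F_\omega)\asymp(2\beta/\alpha)^k$ and $\bd F_\omega=d$.

Write $s=s(\beta)$. By the definition of $s$, for infinitely many $n$ there are at least $2^n\beta^{n(s+\eps)}$ words $a\in\{0,1\}^n$ whose sums $\sum_{j<n}a_j\beta^j$ lie in one interval of length $O(\beta^n)$. Choose $k$ with $(\alpha/\beta)^k\asymp\beta^n$. Since $N_{\beta^n}(E_{\omega+k})\lesssim\beta^{-\eps n}$, there are $\gtrsim2^n\beta^{n(s+2\eps)}$ of these words whose perturbed sums $\sum_{j<n}a_j\phi(\omega+k+j)\beta^j$ also lie in one interval of length $O(\beta^n)$.

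Precede these words by a fixed word of length $k$. The resulting cylinders of level $k+n$ lie in one square of side $\asymp\alpha^k$, and in different horizontal strips of height $\alpha^{k+n}$. Each projects onto an interval of length $\asymp\alpha^k$. Covering them therefore takes $\gtrsim(2\beta^{s+2\eps}/\alpha)^n$ sets of diameter $\alpha^{k+n}$, which proves part 2. \qed

\section{Extensions and further work}

Theorem \ref{main} concerns the whole class of driven measures. It does not decide what happens for a finite iterated function system with no separation assumption, since our examples use infinitely many translations. In particular, we have not obtained an unconditional formula for the Assouad dimension of the carpets with unequal linear parts proposed for study in \cite[Section 4]{FJ}. Nor do we decide whether $\hd\nu_\beta=1$ for the Salem parameters discussed there.

The examples do restrict the possible approaches to the first of these problems. The measure in Proposition \ref{perturb} with $\phi_0=1$ is, up to a dilation, the law of
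\[
\sum_{j\geq0}a_j\,\lambda_1\cdots\lambda_j,\qquad\lambda_j=\lambda\,\frac{\phi(\omega+j)}{\phi(\omega+j-1)} .
\]
Here the digits are fixed, and the contraction ratios form a uniquely ergodic sequence which stays arbitrarily close to $\lambda$. Unequal ratios are commonly handled by conditioning, which produces a stationary sequence of homogeneous systems, as in \cite{SSS}. An argument of this kind which assumes only the absence of exact overlaps must use more than stationarity and boundedness, for instance the fact that the ratios come from a finite set.

\end{document}
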